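\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}
\title[Boundary rigidity of simple magnetic surfaces]
{Boundary rigidity of simple magnetic surfaces without the ray transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dairbekov, Paternain, Stefanov, and Uhlmann proved that a simple magnetic system on a surface is determined, up to gauge equivalence, by the Ma\~n\'e action potential between boundary points. We give a short proof of this theorem, and hence of the Pestov--Uhlmann theorem for simple Riemannian surfaces.

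The proof needs no injectivity theorem for a ray transform, no Pestov identity, no pseudodifferential operators, and no Dirichlet-to-Neumann map. A compactness argument gives fiberwise holomorphic first integrals with prescribed lowest Fourier mode, subject to finitely many linear conditions. The product of two such integrals, one from each system, has zero flux through the boundary. This determines the conformal class, because the linear conditions can be removed by an algebraic argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of the problem}
Let $M$ be a compact surface with boundary. A \emph{magnetic system} on $M$ consists of a Riemannian metric $g$ and a $1$-form $\alpha$, both smooth up to the boundary. Its Lorentz force $Y:TM\to TM$ is given by $\langle Y\xi,\cdot\rangle=d\alpha(\xi,\cdot)$. By a \emph{magnetic geodesic} we always mean a unit speed solution of
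\begin{equation}\label{newton}
\nabla_{\dot\gamma}\dot\gamma=Y\dot\gamma .
\end{equation}
We write $\gamma_{x,\xi}$ for the solution with initial data $(x,\xi)$ in the unit circle bundle $SM$. A \emph{first integral} is a complex-valued function on $SM$ that is constant along every curve $(\gamma,\dot\gamma)$, where $\gamma$ is a magnetic geodesic.

Let $\nu$ be the inward unit normal of $\partial M$ and $\Lambda$ its second fundamental form. Put $\exp^\mu_x(t\xi)=\gamma_{x,\xi}(t)$ for $\xi\in S_xM$ and for those $t\ge0$ up to which the geodesic stays in $M$.

\begin{Definition}[\cite{DPSU}]
The system $(g,\alpha)$ is \emph{simple} if
\begin{equation}\label{convex}
\Lambda(x,\xi)>\langle Y\xi,\nu(x)\rangle\quad\text{for all }(x,\xi)\in S(\partial M),
\end{equation}
and, for each $x\in M$, the map $\exp_x^\mu$ is a diffeomorphism of its domain onto $M$.
\end{Definition}

In general $\exp_x^\mu$ is only $C^1$ at the origin. We use only that it is a homeomorphism whose differential is invertible away from the origin.

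The \emph{action} of an absolutely continuous curve $c:[0,T]\to M$ is
$$
\A(c)=\frac12\int_0^T\big(|\dot c|_g^2+1\big)\,dt-\int_c\alpha .
$$
Let $\A(x,y)$ be the infimum of $\A(c)$ over all $T>0$ and all such curves from $x$ to $y$. Its restriction to $\partial M\times\partial M$ is the \emph{boundary action function}. This function does not change when $(g,\alpha)$ is replaced by a \emph{gauge equivalent} system
$$
(f^*g,\ f^*\alpha+d\varphi),
$$
where $f$ is a diffeomorphism of $M$ with $f|_{\partial M}=\Id$, and $\varphi\in C^\infty(M)$ vanishes on $\partial M$. The boundary rigidity problem asks for the converse. On surfaces it was solved by Dairbekov, Paternain, Stefanov, and Uhlmann.

\begin{Theorem}[{\cite[Theorem 7.1]{DPSU}}]\label{main}
Two simple magnetic systems on a compact surface that have the same boundary action function are gauge equivalent.
\end{Theorem}

The case of zero potentials is the theorem of Pestov and Uhlmann \cite{PU}. Our purpose is to give a simpler proof of Theorem~\ref{main}, with no additional hypothesis. The generic and real-analytic results of \cite{DPSU} are not considered here.

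\subsection{Description of the results}
The proof in \cite{DPSU} follows the plan of \cite{PU}. It recovers the conformal class of $g$ from four ingredients:
\begin{enumerate}
\item[(i)] injectivity, up to gauge, of the ray transform on sums of functions and $1$-forms, proved by a Pestov identity and an index lemma;
\item[(ii)] surjectivity of the adjoint transform, deduced from (i) by pseudodifferential calculus;
\item[(iii)] a description of the boundary values of smooth first integrals, obtained from the theory of Whitney folds;
\item[(iv)] a commutator formula for the Hilbert transform, which leads to the Dirichlet-to-Neumann map, and the solution of the Calder\'on problem on surfaces.
\end{enumerate}
The simplest version of this argument that we know is the Riemannian one in \cite[Chapter 11]{PSU}; see also \cite[Section 2]{BMP}. There (iv) can be reduced to the Riemann mapping theorem by working with fiberwise holomorphic first integrals, but (i)--(iii) remain. One constructs a first integral of one metric by (ii), carries it into the interior for the other metric by (iii), and shows by (i) that it is still fiberwise holomorphic. The recent preprint \cite{LR} treats local and global rigidity of Riemannian surfaces by comparing the rays of the two metrics. We have seen only excerpts of it and use nothing from it.

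The proof below uses none of (i)--(iv). No first integral is carried from one system into the interior of the other. We take one first integral for each system and multiply their boundary values.

In Section~\ref{sec-flux} we show that such a product has zero flux through $\partial M$.

In Section~\ref{sec-int} we construct first integrals whose Fourier series in the fiber starts with $P(z)\,dz^m$. Here $z$ is an isothermal coordinate, and $P$ is any polynomial in a subspace of finite codimension. This amounts to solving an equation $(\Id+K)\phi=\phi_*$ with $K$ compact. We never need to know whether $\Id+K$ is invertible.

In Section~\ref{sec-rig} we take $m=0$ for one system and $m=1$ for the other. The flux identity becomes
$$
\int_{\partial M}P(z)\,Q(z')\,dz'=0
$$
for $P$ and $Q$ in subspaces of finite codimension. Since boundary values of holomorphic functions form an algebra, this already forces $z$ and $z'$ to differ on $\partial M$ by a M\"obius transformation. Santal\'o's formula then gives the conformal factor and the magnetic field.

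Appendix~\ref{app-geom} proves the standard facts on magnetic geodesics that we use, and Appendix~\ref{app-op} contains one lemma on integral operators. No result of \cite{DPSU} or \cite{PU} is assumed. Apart from basic real and complex analysis and Riemannian geometry, we quote two classical theorems.
\begin{enumerate}
\item[(U)] For every smooth metric $g$ on an oriented closed disk $M$ there is an orientation preserving diffeomorphism $z$ of $M$ onto $D=\{z\in\C:|z|\le1\}$, smooth up to the boundary, with $g=e^{2\sigma}|dz|^2$ for a smooth function $\sigma$. See, e.g., \cite[Section 3.4]{PSU}.
\item[(R)] If $K$ is a compact operator on a Banach space, then the range of $\Id+K$ has finite codimension (F.~Riesz).
\end{enumerate}

Several ideas are borrowed. The use of fiberwise holomorphic first integrals to detect the conformal structure goes back to \cite{PU}, and the Fourier analysis in the fibers to \cite{GK}. Fiberwise holomorphic solutions of magnetic transport equations were obtained from (ii) in \cite{Ai}. Products of fiberwise holomorphic invariant distributions of a single metric appear in \cite{PSU1}. The fact that the flux through a curve picks out the first Fourier mode is the pairing formula of \cite{GLP}. Our operator $K$ is a variant of the error operator in the Fredholm inversion formulas of \cite{PU2}, and we compute it in the polar coordinates of \cite[Section 4.1]{DPSU}. The last step adapts the conformal rigidity arguments of \cite{Cr} and \cite[Theorem 6.1]{DPSU}. To our knowledge, the new points are the pairing of first integrals of two different systems (Lemma~\ref{flux}) and the observation that finite codimension is enough (Lemma~\ref{mobius}).

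\section{Boundary determination, scattering relation, and flux}\label{sec-flux}

In this section $(g,\alpha)$ and $(g',\alpha')$ are simple systems on $M$ with the same boundary action function. Objects belonging to the second system carry a prime.

By Lemma~\ref{chords}, $M$ is a disk, and we fix an orientation on it. For $x\ne y$, let $\gamma_{x,y}$ be the unique magnetic geodesic from $x$ to $y$. If $x,y\in\partial M$, we call it a \emph{chord}. Chords are transversal to $\partial M$ by Lemma~\ref{chords}, and $\A(x,y)=\A(\gamma_{x,y})$ by Lemma~\ref{minimize}.

\subsection{The metric and the potential along the boundary}

\begin{Lemma}[{cf. \cite[Lemma 2.1]{DPSU}}]\label{bdry}
The metrics $g,g'$ agree on vectors tangent to $\partial M$, and so do the forms $\alpha,\alpha'$.
\end{Lemma}

\begin{proof}
Let $y(\varepsilon)$ be a curve in $\partial M$ with $y(0)=x$ and $\dot y(0)=v\ne0$. Let $T_\varepsilon$ and $\xi_\varepsilon$ be the length and the initial velocity of $\gamma_{x,y(\varepsilon)}$. Since $\exp_x^\mu$ is a homeomorphism, $T_\varepsilon\to0$ as $\varepsilon\to0$. In a chart,
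$$
y(\varepsilon)-x=T_\varepsilon\xi_\varepsilon+O(T_\varepsilon^2),\qquad
\A(x,y(\varepsilon))=T_\varepsilon-\alpha_x(y(\varepsilon)-x)+O(T_\varepsilon^2).
$$
Hence $\A(x,y(\varepsilon))/\varepsilon\to|v|_g-\alpha(v)$ as $\varepsilon\downarrow0$. The even and odd parts of this function of $v$ give $|v|_g$ and $\alpha(v)$.
\end{proof}

\subsection{Scattering relation and flux}\label{sec-scat}
Let $s$ be the common arc length parameter on the positively oriented curve $\partial M$, and let $\mathbf e=\partial/\partial s$. We write the unit vectors of the two metrics at a boundary point as
$$
\xi=\cos\beta\,\mathbf e+\sin\beta\,\nu,\qquad
\xi'=\cos\beta\,\mathbf e+\sin\beta\,\nu' .
$$
In this way the boundaries of both unit circle bundles become the same torus $\mathbb T$, with coordinates $(s,\beta)$. A chord enters at a point $(s_0,\beta_0)$ with $0<\beta_0<\pi$ and leaves at a point $(s_1,\beta_1)$ with $-\pi<\beta_1<0$. The \emph{scattering relation} is the bijection $\mathcal S:(s_0,\beta_0)\mapsto(s_1,\beta_1)$ between these two halves of $\mathbb T$.

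\begin{Lemma}[{cf. \cite[Lemma 2.5]{DPSU}}]\label{scat}
$\mathcal S=\mathcal S'$.
\end{Lemma}

\begin{proof}
For the chord from $s_0$ to $s_1$, the first variation formula \eqref{variation} gives
$$
\frac{\partial\A}{\partial s_0}=-\cos\beta_0+\alpha(\mathbf e(s_0)),\qquad
\frac{\partial\A}{\partial s_1}=\cos\beta_1-\alpha(\mathbf e(s_1)).
$$
By Lemma~\ref{bdry}, the angles $\beta_0$ and $\beta_1$ are therefore the same functions of $(s_0,s_1)$ for both systems.
\end{proof}

\begin{Lemma}\label{flux}
If $w$ and $w'$ are continuous first integrals of $(g,\alpha)$ and $(g',\alpha')$ respectively, then
\begin{equation}\label{flux-eq}
\int_{\mathbb T}w\,w'\,\sin\beta\,d\beta\,ds=0 .
\end{equation}
\end{Lemma}

\begin{proof}
By Lemma~\ref{scat}, the function $ww'$ on $\mathbb T$ takes the same value at $(s,\beta)$ and at $\mathcal S(s,\beta)$. By Lemma~\ref{santalo}, $\mathcal S$ preserves the measure $|\sin\beta|\,d\beta\,ds$. So the integrals over the two halves of $\mathbb T$ cancel.
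\end{proof}

\section{Fiberwise holomorphic first integrals}\label{sec-int}

Here we consider a single simple system. Using (U), we assume that $M=D$ and $g=e^{2\sigma}|dz|^2$. A unit vector $\xi$ is described by the angle $\theta$ for which $dz(\xi)=e^{-\sigma}e^{i\theta}$. Thus $SM=D\times S^1$, and functions on $SM$ have Fourier expansions $u=\sum_nu_n(z)e^{in\theta}$. The aim of this section is the following result.

\begin{Theorem}\label{integrals}
For each integer $m\ge0$ there is a subspace $\mathcal P_m$ of finite codimension in $\C[z]$ with the following property. For every $P\in\mathcal P_m$ there is a first integral $w\in C^1(SM)$ of the form
\begin{equation}\label{w-form}
w=P(z)\,dz(\xi)^m+\sum_{n>m}w_n(z)e^{in\theta}.
\end{equation}
\end{Theorem}

For the Euclidean disk without a magnetic field, $z-\bar ze^{2i\theta}$ and $e^{i\theta}$ are examples with $m=0$ and $m=1$.

\subsection{The flow in isothermal coordinates}
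Write $\partial=\partial/\partial z$, $\bar\partial=\partial/\partial\bar z$, and $d\alpha=\lambda\,dA_g$, where $dA_g$ is the area form. Equation \eqref{newton} says that $\gamma$ has geodesic curvature $\lambda$. A plane curve with direction $e^{i\theta}$ and Euclidean curvature $\kappa$ has geodesic curvature $e^{-\sigma}(\kappa-d\sigma(ie^{i\theta}))$. Hence the magnetic geodesics, reparametrized by Euclidean arc length, are the orbits of
$$
F=e^{i\theta}\partial+e^{-i\theta}\bar\partial
+\big(b+i\sigma_ze^{i\theta}-i\sigma_{\bar z}e^{-i\theta}\big)\partial_\theta,
\qquad b=\lambda e^{\sigma}.
$$
The $C^1$ first integrals are the solutions of $Fw=0$. For $u\in C^1(SM)$,
\begin{equation}\label{modes}
(Fu)_n=\big(\partial-(n-1)\sigma_z\big)u_{n-1}+inb\,u_n
+\big(\bar\partial+(n+1)\sigma_{\bar z}\big)u_{n+1}.
\end{equation}

Extend $\sigma$ and $b$ to smooth real functions on $\C$ with compact support. Then $F$ has a complete flow on $\C\times S^1$, which we denote by
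$$
\psi^t(z,\theta)=(Z,\Theta)(z,\theta,t).
$$
For $(z,\theta)\in D\times S^1$, let $[\tau_-,\tau_+]$ be the largest time interval containing $0$ on which $Z\in D$. By Lemma~\ref{chords}, the functions $\tau_\pm(z,\theta)$ are finite and continuous. For $\delta\ge0$ define the compact set
$$
\Sigma_\delta=\{(z,\theta,t):z\in D,\ \tau_-(z,\theta)-\delta\le t\le\tau_+(z,\theta)+\delta\}.
$$

\subsection{Polar coordinates}

\begin{Lemma}[{cf. \cite[Section 4.1]{DPSU}}]\label{polar}
There is a diffeomorphism $E:(z,\theta,t)\mapsto(z,\eta,r)$ from a neighborhood of $\Sigma_0$ onto an open subset of $\C\times S^1\times\R$ such that
$$
Z=z+re^{i\eta},\qquad \operatorname{sign}r=\operatorname{sign}t .
$$
At $t=0$ we have $\eta=\theta$ and $\det\partial(\eta,r)/\partial(\theta,t)=1$.
\end{Lemma}

\begin{proof}
Fix $z\in D$. By simplicity, the map $(\theta,t)\mapsto Z$ is injective and nonsingular on $\{0<t\le\tau_+\}$, and it omits the value $z$ there.

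The same is true on $\{\tau_-\le t<0\}$. Indeed, a point $y\ne z$ is joined to $z$ by only one magnetic geodesic, and $z$ is not joined to itself. Moreover, the map is singular at $(\theta,t)$ exactly when $d\psi^t$ takes the plane spanned by $F$ and $\partial_\theta$ to a plane containing $\partial_\theta$. Since $d\psi^t$ preserves $F$, the image plane is then again spanned by $F$ and $\partial_\theta$. This condition is symmetric in the two ends of the orbit segment, so the case $t<0$ follows from the case $t>0$.

Now write $Z-z=tp$, where $p(z,\theta,t)=\int_0^1e^{i\Theta(z,\theta,ut)}\,du$. The function $p$ is smooth and equals $e^{i\theta}$ at $t=0$. By the above it has no zeros on $\Sigma_0$. Near $\Sigma_0$, define $E$ by
$$
r=t|p|,\qquad e^{i\eta}=p/|p| .
$$
At $t=0$ we have $\eta=\theta$, $\partial_\theta r=0$, and $\partial_tr=1$, so the Jacobian there is $1$. Together with the preceding paragraphs, this shows that $E$ is injective and nonsingular on the compact set $\Sigma_0$. Therefore it is a diffeomorphism on a neighborhood of $\Sigma_0$.
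\end{proof}

Fix $\delta>0$ so small that $\Sigma_\delta$ lies in this neighborhood and that $Z\notin D$ at the times $t=\tau_\pm\pm\delta$. The latter is possible by Lemma~\ref{chords}(a). The points $Z(z,\theta,\tau_\pm\pm\delta)$ form a compact set disjoint from $D$. Choose $\chi\in C_c^\infty(\C)$ that equals $1$ on $D$ and vanishes near this set.

\subsection{Proof of Theorem \ref{integrals}}
Fix a bounded linear extension operator $\phi\mapsto\tilde\phi$ from $C^2(D)$ to $C^2(\C)$. Let $\mathcal X\cong C^2(D)^2$ be the Banach space of functions
$$
\phi=\phi_m(z)e^{im\theta}+\phi_{m+1}(z)e^{i(m+1)\theta},\qquad \phi_m,\phi_{m+1}\in C^2(D).
$$
For $\phi\in\mathcal X$, put $\Phi=\chi\sum_{j=m}^{m+1}\tilde\phi_je^{ij\theta}$, and define on $D\times S^1$
\begin{equation}\label{def-u}
u(z,\theta)=\int_{\tau_--\delta}^0\Phi(\psi^t(z,\theta))\,dt
-\int_0^{\tau_++\delta}\Phi(\psi^t(z,\theta))\,dt .
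\end{equation}
The outer limits are continuous and the integrand vanishes near them, so locally they may be replaced by constants. It follows that $u\in C^2(D\times S^1)$ and
\begin{equation}\label{transport}
Fu=2\phi .
\end{equation}

\begin{Lemma}\label{compact}
For $n=m-1$ and $n=m$, the maps $\phi\mapsto u_n$ and $\phi\mapsto\partial u_n-\phi_{n+1}$ are compact operators from $\mathcal X$ to $C^2(D)$.
\end{Lemma}

\begin{proof}
For $j\in\{m,m+1\}$, define on $E(\Sigma_\delta)$
$$
a_{nj}(z,\eta,r)=\chi(Z)\,e^{i(j\Theta-n\theta)}\left|\det\frac{\partial(\theta,t)}{\partial(\eta,r)}\right| .
$$
Since $\chi(Z)$ vanishes near the ends $t=\tau_\pm\pm\delta$ of $\Sigma_\delta$, the extension of $a_{nj}$ by zero is smooth and compactly supported on $D\times S^1\times\R$. By Lemma~\ref{polar},
$$
a_{nj}(z,\eta,0)=e^{i(j-n)\eta}.
$$

Insert \eqref{def-u} into $u_n=\frac1{2\pi}\int ue^{-in\theta}\,d\theta$ and pass to the variables $(\eta,r)$. In the part where $r<0$, substitute $(\eta+\pi,-r)$ for $(\eta,r)$. This gives
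$$
u_n(z)=\sum_{j=m}^{m+1}\int_0^{2\pi}\!\!\int_0^\infty k_{nj}(z,\eta,r)\,\tilde\phi_j(z+re^{i\eta})\,dr\,d\eta,
$$
where
$$
k_{nj}(z,\eta,r)=\frac1{2\pi}\big(a_{nj}(z,\eta+\pi,-r)-a_{nj}(z,\eta,r)\big).
$$
Here $j-n\in\{0,1,2\}$, and therefore
$$
k_{nj}(z,\eta,0)=
\begin{cases}
-e^{i\eta}/\pi,& j=n+1,\\
0,& j\ne n+1.
\end{cases}
$$
Both claims now follow from Lemma~\ref{operator}, with $c=-1/\pi$ in the first case and $c=0$ in the second.
\end{proof}

Continuing the proof of the theorem, put
$$
u^+=\sum_{n>m}u_ne^{in\theta}.
$$
Since $u\in C^2$, the Fourier series of $u$ and of its first derivatives converge absolutely and uniformly, by the Cauchy--Schwarz and Bessel inequalities. Hence $u^+\in C^1$.

We compute $Fu^+$ from \eqref{modes} and \eqref{transport}. Its modes with $n<m$ vanish. Its modes with $n>m+1$ agree with those of $Fu$, so they vanish too. The remaining two are
\begin{align*}
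(Fu^+)_m&=2\phi_m-\big(\partial-(m-1)\sigma_z\big)u_{m-1}-imb\,u_m,\\
(Fu^+)_{m+1}&=2\phi_{m+1}-\big(\partial-m\sigma_z\big)u_m .
\end{align*}
By Lemma~\ref{compact}, there is thus a compact operator $K$ on $\mathcal X$ with
\begin{equation}\label{fredholm}
Fu^+=(\Id+K)\phi .
\end{equation}

For a polynomial $P$, put $\hat P=P(z)\,dz(\xi)^m=Pe^{-m\sigma}e^{im\theta}$. Since
$$
(\bar\partial+m\sigma_{\bar z})(Pe^{-m\sigma})=0,
$$
formula \eqref{modes} shows that $F\hat P\in\mathcal X$. Let $\mathcal P_m$ consist of those $P$ for which $F\hat P$ lies in the range of $\Id+K$. This subspace has finite codimension by (R). For $P\in\mathcal P_m$, choose $\phi$ with $(\Id+K)\phi=F\hat P$. Then $w=\hat P-u^+$ has the form \eqref{w-form}, and $Fw=0$ by \eqref{fredholm}. \qed

\section{Rigidity of two-dimensional systems}\label{sec-rig}

\subsection{A criterion for M\"obius transformations}
Let $A(D)$ be the algebra of continuous functions on $D$ that are holomorphic in the interior. By the maximum principle we may identify them with their boundary values. Recall that a continuous function $v$ on $\partial D$ belongs to $A(D)$ if and only if $\int_{\partial D}vQ\,d\zeta=0$ for all polynomials $Q(\zeta)$.

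\begin{Lemma}\label{mobius}
Let $h$ be an orientation preserving diffeomorphism of $\partial D$. Suppose that there are subspaces $\mathcal P$ and $\mathcal Q$ of finite codimension in $\C[z]$ such that
\begin{equation}\label{orth}
\int_{\partial D}P(h(\zeta))\,Q(\zeta)\,d\zeta=0
\end{equation}
for all $P\in\mathcal P$ and $Q\in\mathcal Q$. Then $h$ extends to a M\"obius automorphism of $D$.
\end{Lemma}

\begin{proof}
Consider the subalgebra
$$
\mathcal B=\{P\in\C[z]:P\circ h\in A(D)\}.
$$
It contains every $P\in\mathcal P$ that also satisfies \eqref{orth} for the finitely many $Q$ in a basis of a complement of $\mathcal Q$. So $\mathcal B$ has finite codimension.

By a standard argument, $\mathcal B$ then contains a nonzero ideal of $\C[z]$. Namely, the infinite-dimensional algebra $\mathcal B$ acts by multiplication on the finite-dimensional space $\C[z]/\mathcal B$, so some nonzero $P\in\mathcal B$ acts as zero. For this $P$,
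$$
R_n:=h^n\,(P\circ h)\in A(D)\quad\text{for all }n\ge0 ,
$$
where $h^n$ is the pointwise power.

On $\partial D$, and hence on $D$, we have $|R_n|\le C:=\max_{\partial D}|P|$ and $R_1^n=R_0^{n-1}R_n$ for $n\ge1$. At every point where $R_0\ne0$ it follows that
$$
|R_1/R_0|^n\le C/|R_0|\quad\text{for all }n\ge1,
$$
and so $|R_1/R_0|\le1$. Thus $R_1/R_0$ extends to a bounded holomorphic function in the open disk. Its radial limits equal $h$, except possibly at the finitely many zeros of $P\circ h$. Cauchy's theorem and dominated convergence give $\int_{\partial D}hQ\,d\zeta=0$ for all polynomials $Q$. Hence $h$ has an extension $H\in A(D)$.

Since $h$ has winding number one, $H$ has exactly one zero $\zeta_0$, and it is simple. The quotient of $H$ by $(\zeta-\zeta_0)/(1-\bar\zeta_0\zeta)$ has no zeros in $D$ and has modulus one on $\partial D$. It is constant by the maximum principle, applied to it and to its reciprocal.
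\end{proof}

\begin{Remark}
The linearization of this lemma is false. The vector field $v=\zeta^{-1}-\zeta^3$ is tangent to $\partial D$ and does not generate M\"obius transformations, although the form $\int_{\partial D}v\,(\partial P)\,Q\,d\zeta$ has rank one. So the argument is specific to the nonlinear problem, and it does not give injectivity of the ray transform.
\end{Remark}

\subsection{Determination of the conformal class}

\begin{Proposition}\label{class}
Let $(g,\alpha)$ and $(g',\alpha')$ be simple systems on $M$ with the same boundary action function. Then there is a diffeomorphism $f$ of $M$ with $f|_{\partial M}=\Id$ such that $f^*g$ is conformal to $g'$.
\end{Proposition}

\begin{proof}
Let $z,z':M\to D$ be the coordinates given by (U) for $g$ and $g'$. Apply Theorem~\ref{integrals} to the first system with $m=0$ and to the second with $m=1$. For $P\in\mathcal P_0$ and $Q\in\mathcal P_1'$ we obtain first integrals $w$ and $w'$.

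Both coordinates preserve oriented angles. So, over a boundary point, each of the angles $\theta$ and $\theta'$ differs from $\beta$ by a constant, and $dz'(\xi')=e^{i\beta}\,dz'/ds$. Thus on $\mathbb T$
$$
w=P(z)+\sum_{n\ge1}c_n(s)e^{in\beta},\qquad
w'=Q(z')\frac{dz'}{ds}\,e^{i\beta}+\sum_{n\ge2}c_n'(s)e^{in\beta},
$$
and both series converge absolutely. The integral $\int_0^{2\pi}e^{in\beta}\sin\beta\,d\beta$ equals $i\pi$ for $n=1$ and vanishes for $n\ge2$. Therefore \eqref{flux-eq} reads
$$
\int_{\partial M}P(z)\,Q(z')\,dz'=0 .
$$
This is \eqref{orth} for $h=z\circ(z')^{-1}|_{\partial D}$. By Lemma~\ref{mobius}, $h$ extends to a M\"obius automorphism $H$ of $D$. The map $f=z^{-1}\circ H\circ z'$ has the required properties.
\end{proof}

\subsection{Rigidity in a given conformal class}
The next proof is the integral geometric argument of \cite{Cr} and \cite[Theorem 6.1]{DPSU}. In \cite{DPSU} the potential is recovered from injectivity of the ray transform. We use the equality case of Lemma~\ref{minimize} instead.

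\begin{Proposition}\label{conf}
Let $(g,\alpha)$ and $(g',\alpha')$ be simple systems on $M$ with the same boundary action function, and let $g'=\omega^2g$ with $\omega>0$ smooth. Then $\omega=1$, and $\alpha'=\alpha+d\varphi$ for some $\varphi\in C^\infty(M)$ vanishing on $\partial M$.
\end{Proposition}

\begin{proof}
Let $\gamma:[0,T]\to M$ be the chord of $(g,\alpha)$ from $x$ to $y$, and let $\hat\gamma$ be its reparametrization by $g'$-arc length. Since $\A(\gamma)=\A(x,y)=\A'(x,y)$,
\begin{equation}\label{excess}
\int_0^T\big\{\omega(\gamma)-1-(\alpha'-\alpha)(\dot\gamma)\big\}\,dt
=\A'(\hat\gamma)-\A'(x,y)\ge0 .
\end{equation}
Integrate over all chords by \eqref{santalo-eq}. A $1$-form has mean zero on each circle $S_xM$, so the result is
\begin{equation}\label{mean}
2\pi\int_M(\omega-1)\,dA_g\ge0 .
\end{equation}
Exchanging the two systems gives $2\pi\int_M(\omega^{-1}-1)\,\omega^2\,dA_g\ge0$. The sum of these inequalities is $-2\pi\int_M(\omega-1)^2\,dA_g\ge0$. Hence $\omega=1$.

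Now \eqref{mean} is an equality. The left-hand side of \eqref{excess} depends continuously on the chord, so it vanishes for every chord. By Lemma~\ref{minimize}, every chord of $(g,\alpha)$ is then a magnetic geodesic of $(g,\alpha')$. Every unit vector at an interior point is tangent to a chord, so \eqref{newton} gives $Y=Y'$, that is, $d\alpha=d\alpha'$. As $M$ is a disk, $\alpha'-\alpha=d\varphi$ for a smooth $\varphi$. By Lemma~\ref{bdry}, $\varphi$ is constant on $\partial M$, and we subtract this constant.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $f$ be given by Proposition~\ref{class}. The system $(f^*g,f^*\alpha)$ is simple and has the same boundary action function as $(g',\alpha')$, and its metric is conformal to $g'$. By Proposition~\ref{conf}, $g'=f^*g$ and $\alpha'=f^*\alpha+d\varphi$ with $\varphi|_{\partial M}=0$. \qed

\appendix

\section{Geometry of simple magnetic surfaces}\label{app-geom}

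The facts in this appendix are known; compare \cite[Section 2 and Appendix A]{DPSU}. Throughout, $(g,\alpha)$ is simple, and it is extended smoothly, in any way, to a larger surface.

\subsection{Exit times}
For $(x,\xi)\in SM$, let $\ell^-(x,\xi)\le0\le\ell(x,\xi)$ be the endpoints of the largest interval containing $0$ on which $\gamma_{x,\xi}$ stays in $M$.

\begin{Lemma}\label{chords}
$(a)$ There is $\delta_0>0$ with the following property. If $x\in\partial M$ and $\pm\langle\xi,\nu\rangle\le0$, then $\gamma_{x,\xi}(\pm t)\notin M$ for $0<t\le\delta_0$.

$(b)$ A magnetic geodesic of positive length in $M$ can meet $\partial M$ only at its endpoints, and only transversally.

$(c)$ The functions $\ell$ and $\ell^-$ are finite and continuous on $SM$, and $M$ is a disk.
\end{Lemma}

\begin{proof}
Let $\rho$ be the signed distance to $\partial M$, positive inside $M$. For $x\in\partial M$ we have, uniformly in $(x,\xi)$,
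$$
\rho(\gamma_{x,\xi}(t))=\langle\xi,\nu\rangle\,t+\tfrac12B(x,\xi)\,t^2+O(|t|^3),
\qquad B=\operatorname{Hess}\rho(\xi,\xi)+\langle Y\xi,\nu\rangle .
$$
If $\langle\xi,\nu\rangle=0$, then $B=-\Lambda+\langle Y\xi,\nu\rangle<0$ by \eqref{convex}. By compactness there is $c>0$ such that at each $(x,\xi)$ either $|\langle\xi,\nu\rangle|\ge c$ or $B\le-c$. This gives (a), and (b) follows from (a).

The domain of $\exp_x^\mu$ is homeomorphic to $M$, hence compact, so $\ell$ is finite. A geodesic lies outside $M$ just after the time $\ell$, and so do nearby geodesics. Thus $\ell$ is upper semicontinuous. If $0<t<\ell$, then by (b) the geodesic lies in the interior on $(0,t]$, and it starts either in the interior or transversally to $\partial M$. Nearby geodesics starting in $M$ therefore stay in $M$ up to time $t$. Thus $\ell$ is continuous, and in particular bounded. This bound also applies to $|\ell^-|$, and $\ell^-$ is continuous by the same argument.

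For an interior point $x$, the domain of $\exp^\mu_x$ is star-shaped with the positive continuous radial function $\ell(x,\cdot)$. So it is a closed disk, and hence so is $M$.
\end{proof}

\subsection{First variation and minimality}
By the inverse function theorem, $\gamma=\gamma_{x,y}:[0,T]\to M$ depends smoothly on $(x,y)$ for $x\ne y$. Its action is its length minus $\int_\gamma\alpha$. For a variation with field $J$, the interior term in the first variation of this functional is
$$
\int_0^T\big\{-\langle\nabla_{\dot\gamma}\dot\gamma,J\rangle+d\alpha(\dot\gamma,J)\big\}\,dt,
$$
which vanishes by \eqref{newton}. The endpoint terms give
\begin{equation}\label{variation}
d_x\A(\gamma_{x,y})=-\langle\dot\gamma(0),\cdot\rangle+\alpha_x,\qquad
d_y\A(\gamma_{x,y})=\langle\dot\gamma(T),\cdot\rangle-\alpha_y .
\end{equation}

The next lemma is proved by Weierstrass's classical method of fields of extremals.

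\begin{Lemma}\label{minimize}
For $x\ne y$ we have $\A(x,y)=\A(\gamma_{x,y})$. Every smooth injective curve $c$ from $x$ to $y$ with $\A(c)=\A(x,y)$ is a magnetic geodesic.
\end{Lemma}

\begin{proof}
Fix $x$. For $y\ne x$, let $a(y)=\A(\gamma_{x,y})$, and let $v(y)$ be the final velocity of $\gamma_{x,y}$. Put $a(x)=0$, and let $v(x)$ be any unit vector. The function $a$ is continuous, and $da=\langle v,\cdot\rangle-\alpha$ on $M\setminus\{x\}$ by \eqref{variation}. Hence $a$ is Lipschitz.

Let $c:[0,T]\to M$ be an absolutely continuous curve from $x$ to $y$. Then
$$
\frac{d}{dt}a(c)=\langle v(c),\dot c\rangle-\alpha(\dot c)
$$
almost everywhere, since both sides vanish almost everywhere on $c^{-1}(x)$. Integrating and using $|v|=1$, we obtain
$$
\A(c)=a(y)+\frac12\int_0^T|\dot c-v(c)|^2\,dt .
$$
This proves the first claim. It also shows that a smooth injective minimizer is an integral curve of $v$ for $t>0$. The integral curves of $v$ in $M\setminus\{x\}$ are the magnetic geodesics issuing from $x$.
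\end{proof}

\subsection{Santal\'o's formula}
We use the coordinates $(s,\beta)$ of Section~\ref{sec-scat}, and we denote the Liouville measure on $SM$ by $dA_g\,d\theta$.

\begin{Lemma}\label{santalo}
For every continuous function $u$ on $SM$,
\begin{equation}\label{santalo-eq}
\int_{SM}u\,dA_g\,d\theta
=\int_{\partial M}\int_0^\pi\int_0^{\ell(s,\beta)}
u\big(\gamma_{s,\beta}(t),\dot\gamma_{s,\beta}(t)\big)\,dt\,\sin\beta\,d\beta\,ds .
\end{equation}
Moreover, $\mathcal S$ preserves the measure $|\sin\beta|\,d\beta\,ds$.
\end{Lemma}

\begin{proof}
The generator of the magnetic flow is the sum of the geodesic vector field and $\lambda(x)\partial_\theta$, where $d\alpha=\lambda\,dA_g$. Both terms preserve the Liouville measure. By Lemma~\ref{chords}, the map
$$
(s,\beta,t)\mapsto(\gamma_{s,\beta}(t),\dot\gamma_{s,\beta}(t)),\qquad 0<\beta<\pi,\quad 0<t<\ell(s,\beta),
$$
is a bijection onto the interior of $SM$. By invariance of the measure, its Jacobian does not depend on $t$. At $t=0$ the absolute value of the Jacobian is the normal component $\sin\beta$ of the velocity. This proves \eqref{santalo-eq}.

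In the same way, flowing backwards from the points with $-\pi<\beta<0$ gives coordinates in which the Liouville measure is $|\sin\beta|\,dt\,d\beta\,ds$. The transition map between the two coordinate systems is
$$
(s,\beta,t)\mapsto(\mathcal S(s,\beta),\,t-\ell(s,\beta)).
$$
It preserves this measure and has the same Jacobian as $\mathcal S$, which proves the second claim.
\end{proof}

\section{A class of integral operators in polar coordinates}\label{app-op}

The operators below are of the type studied by symbol calculus in \cite[Appendix B]{DPSU}. The two properties that we need can be checked directly. As in Section~\ref{sec-int}, $\phi\mapsto\tilde\phi$ is a bounded linear extension operator from $C^2(D)$ to $C^2(\C)$.

\begin{Lemma}\label{operator}
Let $k$ be a smooth function with compact support on $D\times S^1\times[0,\infty)$, and put
$$
T_k\phi(z)=\int_0^{2\pi}\!\!\int_0^\infty k(z,\eta,r)\,\tilde\phi(z+re^{i\eta})\,dr\,d\eta,\qquad z\in D.
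$$

$(a)$ $T_k$ is a compact operator on $C^2(D)$.

$(b)$ If $k(z,\eta,0)=ce^{i\eta}$ for a constant $c$, then $\partial T_k+\pi c\Id$ is also a compact operator on $C^2(D)$.
\end{Lemma}

\begin{proof}
(a) Using a cutoff function of $r$ alone with values in $[0,1]$, write $k=k_1+k_2$, where $k_1$ is supported in $\{r\le2\varepsilon\}$ and $k_2$ in $\{r\ge\varepsilon\}$. Differentiation under the integral sign shows that $T_{k_1}$ has norm $O(\varepsilon)$ on $C^2(D)$. In the variable $y=z+re^{i\eta}$, the operator $T_{k_2}$ has a smooth kernel with compact support. So it is bounded from $C^2(D)$ to $C^3(D)$, and it is compact on $C^2(D)$ by the Arzel\`a--Ascoli theorem. Thus $T_k$ is a norm limit of compact operators.

(b) Put $\Psi(\eta,r)=\tilde\phi(z+re^{i\eta})$ and $q=\frac12e^{-i\eta}k$. The expression of $\partial$ in polar coordinates gives
$$
k\cdot(\partial\tilde\phi)(z+re^{i\eta})=q\,\Big(\Psi_r-\frac ir\Psi_\eta\Big).
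$$
At $r=0$ we have $q=c/2$, which does not depend on $\eta$. Hence $q_\eta/r$ is smooth up to $r=0$. We differentiate $T_k\phi$ under the integral sign and integrate by parts in $r$ and in $\eta$. The only boundary term comes from $r=0$, and we get
$$
\partial T_k\phi=-\pi c\,\phi+T_{k^*}\phi,\qquad k^*=\partial k-q_r+iq_\eta/r .
$$
The function $k^*$ is smooth and has compact support, so (a) applies to it.
\end{proof}

\end{document}
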